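\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cip}{\xrightarrow{p}}

\title[Time averages of generalized Jackson networks]
{Bias and variance of time averages for generalized Jackson networks in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

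\begin{abstract}
We study the estimation of steady-state means of a generalized Jackson network from one long trajectory. The customary rule for planning such a run replaces the asymptotic bias and variance of the time average by those of the reflected Brownian motion arising in heavy traffic. This exchanges two limits, and convergence of the stationary distributions does not justify it. We prove the exchange for both constants, in networks with arbitrary feedback and any configuration of bottlenecks. The service time distributions need no regularity beyond a fourth moment, and this moment condition cannot be weakened. The main step shows that the network forgets its initial state in a time of order $(1-\rho)^{-2}$, where $\rho$ is the largest load, uniformly over the loads. We deduce that the central limit theorem and a block bootstrap remain valid as the load varies with the run length.
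\end{abstract}

\maketitle

\section{Introduction}

Consider an open network of $d$ work-conserving single-server stations, whose queue length vector evolves according to
\begin{equation}\label{model}
Q(t)=Q(0)+A(t)+\sum_{j=1}^d\sum_{n\le N_j(t)}(\phi_j(n)-e_j).
\end{equation}
Here $N_j(t)$ counts the services completed at station $j$, and
\begin{itemize}
\item the external arrival stream $A_i$ is a renewal process of rate $\alpha_i$ with interarrival times $\tau_i(n)>0$, or is absent, in which case $\alpha_i=0$;
\item the service times at station $j$ are $v_j(n)/\mu_j$, where the $v_j(n)>0$ are i.i.d.\ with mean one;
\item the routing vectors $\phi_j(n)$ are i.i.d., equal to $e_i$ with probability $p_{ji}$ and to $0$ otherwise, and $\bp=(p_{ji})$ has spectral radius less than one.
\end{itemize}
All these sequences are independent. Put $R=I-\bp^\top$ and $\lambda=R^{-1}\alpha$, and suppose that every $\lambda_i$ is positive. We fix the routing, the distributions and a number $\bar\mu>\max_i\lambda_i$, and let the service rates range over the stability region
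\[
\cM=\{\mu:\lambda_i<\mu_i\le\bar\mu\text{ for all }i\}.
\]
The distance to instability is measured by
\[
\ep=\min\{1,\mu_1-\lambda_1,\dots,\mu_d-\lambda_d\}.
\]

The stationary law of $Q$ is seldom explicit, so its mean is estimated by the time average $\bar Q_t=t^{-1}\int_0^tQ(s)ds$. Two constants govern the accuracy of this estimate. They are the asymptotic bias $\lim_tt(E\bar Q_t-EQ(\infty))$ and the asymptotic variance $\lim_tt\Var(\bar Q_t)$. As $\ep\to0$, the process $\ep Q(\cdot/\ep^2)$ is approximated by a reflected Brownian motion (RBM) \cite{Rei84,CheMan91}. Whitt \cite{Whi89} proposed to plan simulations by replacing the two constants with their Brownian counterparts, which gives the orders $\ep^{-3}$ and $\ep^{-4}$. This heuristic exchanges the limits $t\to\infty$ and $\ep\to0$. For single queues, a rigorous study of simulation in heavy traffic is given in \cite{Asm92}, and exact calculations are found in \cite{Whi92,Gly94}.

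For networks, the exchange of limits has been studied for the stationary distribution. It was established in \cite{GamZee06} under exponential moments and in \cite{BudLee09} under second moments; see also \cite{BraDaiMiy17}, and \cite{DaiGlyXu23} for stations that saturate at different speeds. Convergence of the stationary flows is proved in \cite{WhiYou20}. These results describe the network over time intervals of length $O(\ep^{-2})$, while the bias and the variance are integrals over the whole time axis. Long-time estimates are available for the RBM \cite{BudLee07,BlaChe20,BanBud20} and for a fixed network \cite{DaiMey95}, but the latter are not uniform in the load. Regeneration at the empty state is also too slow. With exponential distributions and $d$ equally loaded stations, the network is empty only a fraction of order $\ep^d$ of the time. As far as we know, the validity of Whitt's approximation for generalized Jackson networks has remained open. Our purpose is to prove it.

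The main step is an estimate, uniform on $\cM$, of the time needed to forget the initial state. We delay the services in progress by an infinitesimal amount and ask how long the delay persists. By monotonicity, a later service that inherits this delay cannot respond to a postponement of the external arrivals. However, when the arrivals are postponed by much more than $1/\ep$, the services must follow almost in full, because the queues hold only $O(1/\ep)$ customers. Over a time much longer than $\ep^{-2}$, such a postponement hardly changes the law of the arrivals. Hence the delay dies out on the time scale $\ep^{-2}$. The argument needs no smoothness of the service times. It gives uniform bounds for the Poisson equation of the network, from which we obtain the convergence of both constants and confidence intervals that are valid uniformly in the load.

We use the following notation. The symbol $|\cdot|$ is the $\ell^1$-norm, $\one=(1,\dots,1)^\top$, and vector inequalities hold componentwise. The positive constants $C$ and $c$ may change from line to line. They depend on $d$, $\bp$, $\bar\mu$ and the distributions of $\tau_i(1)$ and $v_j(1)$, but never on $\mu\in\cM$ or on the initial state. Weak convergence and convergence in probability are written $\Rightarrow$ and $\cip$. When a sequence of networks is considered, its index is suppressed.

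Section \ref{sec:ass} defines the quantities of interest and lists the assumptions. The results are stated in Section \ref{sec:main}. Section \ref{sec:ex} gives explicit formulas for one bottleneck and shows that two of our conditions are sharp. Section \ref{sec:proofs} contains the proofs of the main results.

\section{Time-average estimation and Assumptions}\label{sec:ass}

Let $u(t)$ and $r(t)$ be the vectors of residual interarrival and service times, with $r_j(t)=0$ at an idle station. Then $X=(Q,u,r)$, taken right-continuous, is a Markov process. We write $P_x$ for its law started at $x=(q,u,r)$. The history $\cF_t$ contains the durations begun and the routing decisions made up to time $t$. Given $\cF_t$, the unused durations and routing vectors are independent and have their original laws.

\begin{Assumption}\label{mom}
All $\tau_i(1)$ and $v_j(1)$ have finite fourth moments.
\end{Assumption}

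\begin{Assumption}\label{smooth}
For each external stream, the law of $\tau_i(1)$ has unbounded support and dominates a positive multiple of the Lebesgue measure on some interval.
\end{Assumption}

Both assumptions are in force from now on. We add three comments.
\begin{itemize}
\item Deterministic and lattice service times are allowed, and the limiting Brownian motion may be degenerate.
\item By \cite{Dai95}, $X$ has a unique invariant law $\pi=\pi_\mu$ for every $\mu\in\cM$. This is our only use of the unbounded support.
\item The density condition is somewhat stronger than the spread-out condition of \cite{Dai95}. It holds whenever the law has a nonzero component with a piecewise continuous density.
\end{itemize}

We work in diffusion scale and put
\[
Z(t)=\ep Q(t/\ep^2),\qquad V(x)=1+\ep(|q|+|u|+|r|).
\]
Throughout, $f:\mathbb R_+^d\to\mathbb R$ is $1$-Lipschitz. Examples are a single queue length, the total population and the longest queue. Define
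\begin{align}
m_\mu&=E_\pi f(Z(0)),\qquad
h_\mu(x)=\int_0^\infty\big(E_xf(Z(t))-m_\mu\big)dt,\label{defh}\\
c_\mu(t)&=\Cov_\pi\big(f(Z(0)),f(Z(t))\big),\qquad
\sigma_\mu^2=2\int_0^\infty c_\mu(t)dt.\label{defs}
\end{align}
The function $h_\mu$ solves the Poisson equation for $f-m_\mu$, in the sense that
\[
h_\mu(X(t/\ep^2))+\int_0^t(f(Z(s))-m_\mu)ds
\]
is a martingale. For linear $f$ and in the original units, $f(\bar Q_t)$ has limit $\ep^{-1}m_\mu$, asymptotic bias $\ep^{-3}h_\mu(x)$ and asymptotic variance $\ep^{-4}\sigma_\mu^2$.

We shall use the following facts about oblique reflection.

\begin{Thm}[\cite{HarRei81,Rei84}, {\cite[Chapter 7]{CheYao01}}]\label{refl}
Let $R=I-\bp^\top$, where $\bp$ is substochastic with spectral radius less than one. For each c\`adl\`ag $\chi$ with $\chi(0)\ge0$, there is a unique nondecreasing c\`adl\`ag $y$ with $y(0)=0$ such that $z=\chi+Ry\ge0$ and $\int z_i\,dy_i=0$ for all $i$. The map $\chi\mapsto z$ is Lipschitz in the uniform norm on bounded intervals. Moreover, $y$ is the smallest nondecreasing function with $y(0)=0$ and $\chi+Ry\ge0$.
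\end{Thm}

We call $z$ the $R$-reflection of $\chi$.

\section{Main results}\label{sec:main}

\subsection{Uniform relaxation and the exchange of limits}

For $v\ge1$ and $T>0$, let
\[
\Psi_T(v)=v^2\min\{1,v/T\}^{1/12},\qquad\Psi_0(v)=v^2.
\]

\begin{Thm}\label{relax}
For every $\mu\in\cM$ and every state $x$, the process $Z$ started at $x$ can be coupled with a stationary copy $Z^\circ$ so that
\begin{equation}\label{relaxeq}
E\int_T^\infty|Z(t)-Z^\circ(t)|\,dt\le C\,\Psi_T(V(x))\qquad\text{for all }T\ge0.
\end{equation}
\end{Thm}

We have not tried to optimize the exponent $1/12$.

\begin{Cor}\label{tails}
There is a bounded function $\omega$, independent of $\mu$ and $f$, such that $\omega(T)\to0$ as $T\to\infty$ and
\begin{equation}\label{tailseq}
\int_T^\infty|E_xf(Z(t))-m_\mu|\,dt\le C\Psi_T(V(x)),\qquad
\int_T^\infty|c_\mu(t)|\,dt\le C\omega(T).
\end{equation}
In particular, $|h_\mu|\le CV^2$ and $\sigma_\mu^2\le C$ on the whole of $\cM$.
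\end{Cor}

Now take a sequence in $\cM$ such that
\begin{equation}\label{ht}
\ep\to0,\qquad(\mu_i-\lambda_i)/\ep\to\beta_i\in[1,\infty],\quad i=1,\dots,d.
\end{equation}
Every sequence with $\ep\to0$ has a subsequence of this type. The bottlenecks form the nonempty set $\cB=\{i:\beta_i<\infty\}$. The other stations form the set $\cN$; they may stay lightly loaded or saturate more slowly. In block notation, put
\[
\Lambda=\big(I,\ -R_{\cB\cN}R_{\cN\cN}^{-1}\big),\qquad
\hat R=R_{\cB\cB}-R_{\cB\cN}R_{\cN\cN}^{-1}R_{\cN\cB}.
\]
Then $\Lambda R=(\hat R,0)$. Also $\hat R=I-\hat\bp^\top$, where $\hat\bp$ is the transition matrix of the routing chain watched on $\cB$, so Theorem \ref{refl} applies to $\hat R$. Let $W$ be a centered Brownian motion with covariance matrix
\[
\Gamma=\sum_{i:\alpha_i>0}\alpha_i^3\Var(\tau_i(1))e_ie_i^\top
+\sum_{j=1}^d\lambda_j\Big\{\Cov(\phi_j(1))+\Var(v_j(1))Re_je_j^\top R^\top\Big\}.
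\]
The RBM $Z^\star$ started at $z\in\mathbb R_+^{\cB}$ has $Z^\star_\cN=0$, and $Z^\star_\cB$ is the $\hat R$-reflection of $z+\Lambda W(t)-\hat R\beta_\cB t$. Define $m_\star$, $h_\star$, $c_\star$ and $\sigma_\star^2$ by \eqref{defh} and \eqref{defs} with $Z^\star$ in place of $Z$.

\begin{Thm}\label{exchange}
Assume \eqref{ht}. Then $Z^\star$ has a unique invariant law, the integrals defining $h_\star$ and $\sigma^2_\star$ converge absolutely, and
\[
m_\mu\to m_\star,\qquad\sigma_\mu^2\to\sigma_\star^2.
\]
If the initial states satisfy $\ep q_\cB\to z$ and $\ep(|q_\cN|+|u|+|r|)\to0$, then also
\[
h_\mu(x)\to h_\star(z).
\]
\end{Thm}

The convergence of $m_\mu$ is of the type proved in \cite{GamZee06,BudLee09}. The new assertions concern $\sigma_\mu^2$ and $h_\mu$.

\subsection{Central limit theorem and block bootstrap}

Suppose that $Z$ is observed on $[0,T]$, which is a run of length $T/\ep^2$ in the original time. Cut the run into $k$ blocks of length $b=T/k$, and let
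\[
\hat m_i=\frac1b\int_{(i-1)b}^{ib}f(Z(t))dt,\qquad
\hat m=\frac1k\sum_{i=1}^k\hat m_i,\qquad
\hat\sigma^2=\frac bk\sum_{i=1}^k(\hat m_i-\hat m)^2.
\]
Thus $\hat\sigma^2$ is the batch means estimator. We give each block one random weight, as is done for ergodic stochastic differential equations in \cite{Ueh20}. Let $w_1,w_2,\dots$ be i.i.d.\ with a fixed law of mean zero and variance one, independent of the network, and put
\[
\hat m^{B}=\hat m+\frac1k\sum_{i=1}^kw_i(\hat m_i-\hat m).
\]
We write $P^B$ for probability conditional on the trajectory.

\begin{Thm}\label{boot}
Take any sequence in $\cM$ with $\liminf\sigma_\mu>0$, and let $T\to\infty$. Suppose that the network is stationary, or starts at states $x$ with $V(x)=o(T^{1/4})$. Then
\begin{equation}\label{clt}
\sqrt T(\hat m-m_\mu)/\sigma_\mu\Rightarrow N(0,1).
\end{equation}
If moreover $k\to\infty$ and $b\to\infty$, then $\hat\sigma/\sigma_\mu\cip1$ and
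\begin{equation}\label{booteq}
\sup_{y\in\mathbb R}\big|P^B(\hat m^B-\hat m\le y)-P(\hat m-m_\mu\le y)\big|\cip0.
\end{equation}
\end{Thm}

\begin{Rem}
No relation between the speeds of $\ep$, $k$ and $b$ is required, and $\ep$ need not tend to zero. For linear $f$ the factor $\ep$ cancels in \eqref{booteq}. The resulting interval for the mean queue length is therefore computed from the trajectory alone.
\end{Rem}

\begin{Rem}
The theorems concern Lipschitz functions of the queue lengths in single-class networks. Indicator functions and multiclass networks are not covered.
\end{Rem}

\section{Examples}\label{sec:ex}

\subsection*{One bottleneck}
Assume \eqref{ht} with $\cB=\{1\}$, so that eventually $\ep=\mu_1-\lambda_1$, and let $f(z)=z_1$. The entry $\Lambda_i$ is the probability that a customer at station $i$ reaches station $1$. The number $\theta=\hat R$ is the probability that a customer leaving station $1$ never returns to it. Put $\gamma=\Lambda\Gamma\Lambda^\top$. This is positive, because $\Lambda\alpha=\theta\lambda_1>0$ and the interarrival times are nondegenerate.

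The process $Z^\star_1$ is a one-dimensional RBM with drift $-\theta$ and variance $\gamma$. Its invariant law is exponential with mean $m_\star=\gamma/(2\theta)$. It\^o's formula for $(Z^\star_1)^2$ gives $h_\star(z)=(z^2-2m_\star^2)/(2\theta)$. Integrating $2(z-m_\star)h_\star(z)$ against the invariant law gives $\sigma_\star^2=4m_\star^3/\theta$. By Theorem \ref{exchange},
\[
\lim_{t\to\infty}t\Var_\pi(\bar Q_{t,1})\sim\frac{\gamma^3}{2\theta^4\ep^4},\qquad
\lim_{t\to\infty}t\big(E_x\bar Q_{t,1}-E_\pi Q_1(0)\big)\sim-\frac{\gamma^2}{4\theta^3\ep^3},
\]
where $x$ is a fixed state with empty queues. These are the formulas of \cite{Whi89}, now proved for a bottleneck inside a network with feedback. For the M/M/1 queue with load $\rho$, we have $\gamma=2\lambda$ and $\theta=1$. The formulas then agree, as $\rho\to1$, with the exact values $2\rho(1+\rho)/\{\mu(1-\rho)^4\}$ and $-\rho/\{\mu(1-\rho)^3\}$.

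\subsection*{The block length}
In the same example, let the network be stationary, $T\to\infty$ and $b\to b_0\in[0,\infty)$. The proof of Theorem \ref{exchange} shows that $c_\mu\to c_\star$ pointwise and boundedly. Hence
\[
E\hat\sigma^2\le2\int_0^b(1-t/b)c_\mu(t)dt\to2\int_0^{b_0}(1-t/b_0)c_\star(t)dt,
\]
with limit zero if $b_0=0$. The function $c_\star$ is continuous and $c_\star(0)>0$. It is nonnegative because the one-dimensional RBM is stochastically monotone. So the limit is strictly less than $\sigma_\star^2$. Now $\hat\sigma^2$ is the conditional variance of $\sqrt T(\hat m^B-\hat m)$. If \eqref{booteq} held, \eqref{clt} and Fatou's lemma would give $\liminf E\hat\sigma^2\ge\sigma_\star^2$, a contradiction. Thus the blocks must be much longer than $\ep^{-2}$ in the original time.

\subsection*{The fourth moment}
Consider a stable M/G/1 queue whose service time $S$ has $ES^2<\infty$ and $ES^4=\infty$. A regeneration cycle has a length of finite variance. Given the first service time $S$ of the cycle, the area under $Q$ has conditional mean at least $\alpha S^2/2$. So the centered area has infinite variance. Finiteness of this variance is necessary for a central limit theorem at rate $\sqrt t$ \cite{GlyWhi02}. The moment condition on the service times therefore cannot be weakened.

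\section{Proofs}\label{sec:proofs}

Let $\zeta=1+\sum_i\tau_i(1)+\sum_jv_j(1)$, so that $E\zeta^4<\infty$. A \emph{clock} is an external stream or a server. A duration is \emph{fresh} if it begins after time $0$. Let $F(t)$ be the sum of the residual times at $t$ that belong to fresh durations.

\subsection{Auxiliary results on moments}

The first lemma is a comparison of the kind used in \cite{KelWhi96,BlaChe20}.

\begin{Lem}\label{det}
Let $z$ be the $R$-reflection of $\chi(t)-R\eta t$, where $\eta\ge\eta_0\one$ and $\eta_0>0$. With constants depending only on $R$,
\[
|z(t)|\le C\max_i\max\Big\{\chi_i(t)-c\eta_0t,\ \sup_{s\le t}\big[\chi_i(t)-\chi_i(s)-c\eta_0(t-s)\big]\Big\}.
\]
\end{Lem}

\begin{proof}
Choose $c$ with $cR^{-1}\one\le\one$. Let $z'=\chi-c\eta_0t\one+y'$ be the coordinatewise reflection, so that $z_i'(t)$ is the inner maximum in the statement. Since $R^{-1}\ge I$ entrywise, the function $y''=R^{-1}y'+(\eta-c\eta_0R^{-1}\one)t$ is nondecreasing. Also $\chi-R\eta t+Ry''=z'\ge0$. The minimality in Theorem \ref{refl} gives $R^{-1}z\le R^{-1}z'$, and hence $z\le R^{-1}z'$.
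\end{proof}

\begin{Lem}\label{clock}
Given $\cF_s$, the probability that a given clock begins more than $n$ durations in $(s,s+\ell]$ is at most $e^{\ell-cn}$. Moreover, for all $x$, $t$ and $y\ge1$,
\begin{equation}\label{res}
P_x(F(t)>y)\le CE[\zeta;\zeta>cy],\qquad E_xF(t)^3\le C.
\end{equation}
\end{Lem}

\begin{proof}
On the first event, the next $n$ durations have sum at most $\ell$. The bound follows from the exponential Chebyshev inequality and $\mu_j\le\bar\mu$. In particular, a clock begins at most $C$ durations on average in a unit interval. Each duration is independent of the time at which it begins. Splitting $(0,t]$ backwards into unit intervals, we get $P_x(F(t)>y)\le C\sum_{n\ge0}P(\zeta>c(y+n))$. This gives the first part of \eqref{res}, and integration gives the second.
\end{proof}

Let $B_j(t)$ be the busy time of server $j$, and put $Y_j(t)=\mu_j(t-B_j(t))$. We can rewrite \eqref{model} as
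\begin{equation}\label{sk}
Q(t)=q+\xi(t)-R(\mu-\lambda)t+RY(t),
\end{equation}
where
\[
\xi(t)=A(t)-\alpha t+\sum_j\sum_{n\le N_j(t)}(\phi_j(n)-E\phi_j(1))-\sum_j(N_j(t)-\mu_jB_j(t))Re_j.
\]
As $Y_j$ increases only when $Q_j=0$, equation \eqref{sk} exhibits $Q$ as an $R$-reflection. With sums over the durations begun in $(0,t]$, we have
\begin{equation}\label{mart}
\begin{aligned}
A_i(t)-\alpha_it&=\sum(1-\alpha_i\tau_i(n))+\alpha_i(u_i(t)-u_i),\\
N_j(t)-\mu_jB_j(t)&=\sum(1-v_j(n))+\mu_j(r_j(t)-r_j)+\iota_j(t),\qquad|\iota_j(t)|\le1.
\end{aligned}
\end{equation}

\begin{Lem}\label{moments}
There is a random variable $\Xi\ge1$ with $E\Xi^3<\infty$, whose law does not depend on $\mu$, $x$ or $t$, such that under $P_x$
\[
V(X(t))-(CV(x)-c\ep^2t)_+
\]
is stochastically smaller than $\Xi$. Under $\pi$, the variable $V$ is stochastically smaller than $\Xi$.
\end{Lem}

\begin{proof}
Collect the centered sums in \eqref{mart} and the centered routing sums into a vector $M(t)$, and put
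\[
O_t(\ell)=\sup\big\{|M(t)-M(s)|+F(s):(t-\ell)_+\le s\le t\big\}.
\]
Then $|\xi(t)-\xi(s)|\le C\{1+O_t(t-s)+(|u|+|r|-s)_+\}$. Lemma \ref{det} with $\eta_0=\ep$ yields
\begin{equation}\label{Vb}
V(X(t))\le(CV(x)-c\ep^2t)_++C+C\ep\sup_{\ell\ge0}[O_t(\ell)-c\ep\ell].
\end{equation}

The Fuk--Nagaev inequality \cite{FukNag71}, together with Etemadi's maximal inequality, gives for centered i.i.d.\ variables $\eta_i$
\[
P\Big(\max_{m\le n}\Big|\sum_{i\le m}\eta_i\Big|>y\Big)\le CnP(|\eta_1|>cy)+C(nE\eta_1^2/y^2)^4.
\]
Let $w\ge1$ and $\ell=w\ep^{-2}$. By Lemma \ref{clock}, each sum in $M$ gains at most $C\ell$ terms in the window defining $O_t(\ell)$, except with probability $Ce^{-cw}$. We apply the last inequality to these terms. We bound the durations begun in the window by a union bound, and those in progress at its left end by \eqref{res}. For any fixed $c_1>0$, this gives
\begin{align*}
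P_x\big(O_t(w\ep^{-2})>c_1w/\ep\big)
&\le C\big\{w^{-4}+w\ep^{-2}P(\zeta>cw/\ep)+E[\zeta;\zeta>cw/\ep]\big\}\\
&\le C\kappa(w),
\end{align*}
where $\kappa(w)=w^{-4}+w^{-1}E[\zeta^2;\zeta>cw]$. Assumption \ref{mom} implies $\int_1^\infty w^2\kappa(w)dw<\infty$.

If the supremum in \eqref{Vb} exceeds $y/\ep$ with $y\ge1$, then $O_t(2^ny\ep^{-2})>c_12^ny/\ep$ for some $n\ge0$ and a suitable fixed $c_1$. This has probability at most $C\sum_n\kappa(2^ny)$. The bound is nonincreasing in $y$, free of $\mu$, $x$ and $t$, and integrable against $y^2dy$ on $[1,\infty)$. This proves the first claim. The second follows by starting from $\pi$ and letting $t\to\infty$.
\end{proof}

\subsection{Auxiliary results on delays}

Number the services at each station in order, counting one in progress at time $0$ as the first. Their completion times satisfy $D_j(1)=r_j$ if $q_j>0$, and for all other services
\begin{equation}\label{rec}
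D_j(n)=\max\{D_j(n-1),H_j(n)\}+v_j(n)/\mu_j.
\end{equation}
Here $D_j(0)=-\infty$, and $H_j(n)=-\infty$ for $n\le q_j$. For $n>q_j$, $H_j(n)$ is the $(n-q_j)$-th smallest, counted with multiplicity, of the external arrival epochs $a_j(m)$ and the times $D_i(m)$ with $\phi_i(m)=e_j$. All completion times are finite almost surely, since $\lambda>0$.

We keep $q$ and the service and routing sequences fixed. The initial completion times and the external arrival epochs are called the \emph{inputs}. We use the classical monotonicity of the network (see \cite{BacFos94}): for any real $\delta$,
\begin{equation}\label{mono}
\text{inputs}'\le\text{inputs}+\delta\quad\Longrightarrow\quad D_j'(n)\le D_j(n)+\delta\ \text{ for all }j,n.
\end{equation}
It follows from \eqref{rec} by induction in the chronological order of the unprimed completions. Indeed, the previous service at station $j$ and the first $n-q_j$ arrivals there all occur strictly before $D_j(n)$.

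Now add $\delta$ to the initial completion times and leave the external arrivals unchanged. By \eqref{mono}, each $D_j(n)$ is $1$-Lipschitz in $\delta$. Tracing \eqref{rec} backwards expresses it as one input plus a sum of service times, and only finitely many such expressions occur for $|\delta|\le1$. So $D_j(n)$ is piecewise affine in $\delta$, with slopes $0$ and $1$. We call a service \emph{marked} if its right derivative at $\delta=0$ equals $1$. These are the derivatives of infinitesimal perturbation analysis \cite{Gla91}. Let $\cS_t$ be the event that a marked service is in progress at time $t$.

\begin{Lem}\label{restart}
The event $\cS_t$ belongs to $\cF_t$. Outside $\cS_t$, no marked service is completed after time $t$. A marked service completed after time $t$ is also marked for the network restarted at time $t$ from the state $X(t)$.
\end{Lem}

\begin{proof}
Choose $t'>t$ with no arrival or completion in $(t,t']$, and let $0<\delta<t'-t$. By time $t'$, the perturbed and the original network have had the same arrivals and have completed the same services. So they have the same queue lengths and the same services in progress. The perturbed starting times of these services are determined, through \eqref{rec}, by the events up to time $t$. This proves the first claim.

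For small $\delta$, the services in progress are delayed by $\delta$ if marked and are not delayed otherwise. Their completion times are the initial inputs of the restarted network. If none is delayed, all later completion times are unchanged. In general, \eqref{mono} bounds the later delays by those obtained when every service in progress is delayed by $\delta$.
\end{proof}

The next lemma is the heart of the proof. The device of shifting many independent variables slightly, at a small cost in Hellinger distance, is borrowed from lower bounds on fluctuations; see \cite{Cha19}.

\begin{Lem}\label{extinct}
There is a constant $T_1$ such that
\[
P_x(\cS_{T/\ep^2})\le CT^{-1/6}\qquad\text{whenever }T\ge T_1V(x).
\]
\end{Lem}

\begin{proof}
Put $t=T/\ep^2$, $\ell=T^{1/6}$ and $\Theta=T^{1/3}/\ep$. We take $T_1$ so large that $\ell,\Theta\le t/4$, that $|u|+|r|\le t/8$, and that the positive part in Lemma \ref{moments} vanishes from time $t/4$ on. Then
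\begin{equation}\label{EQ}
E_x|Q(s)|\le C/\ep,\qquad s\ge t/4.
\end{equation}
Define
\[
\psi=\frac2t\int_{t/2}^t1\{\text{a marked service is completed in }(s,s+\ell]\}\,ds\in[0,1].
\]
By Lemma \ref{restart}, $\cS_t\subset\cS_s$ for $s\le t$. On $\cS_s\cap\{F(s)\le\ell\}$, the integrand equals one. So \eqref{res} gives
\begin{equation}\label{e1}
P_x(\cS_t)\le E_x\psi+C/\ell.
\end{equation}

\smallskip
\noindent\textbf{Step 1: postponing the arrivals.}
By Assumption \ref{smooth}, the law of $\tau_i(1)$ is a mixture in which one component, of positive weight, has a density $g_i$ with $\sqrt{g_i}\in C_c^1((0,\infty))$. Let $n_0=\lfloor c_0t\rfloor$, where $c_0=\min_{i:\alpha_i>0}\alpha_i/16$; enlarging $T_1$, we have $n_0\ge c_0t/2\ge1$. Let $K_i$ be the number of the first $n_0$ fresh interarrival times of stream $i$ that are drawn from $g_i$.

For $\vartheta\in[0,\Theta]$, add $\vartheta/K_i$ to each of these $K_i$ times. If $K_i=0$, add $\vartheta$ to the first fresh interarrival time instead. The arrival epochs become
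\[
a_i(n)+\vartheta\gamma_i(n),\qquad0\le\gamma_i(n)\le1,\qquad\gamma_i(n)=1\ \text{ for }n>n_0.
\]
A superscript $\vartheta$ refers to the network with these epochs.

We have $\|\sqrt{g_i}(\cdot-y)-\sqrt{g_i}\|_{L^2}^2\le Cy^2$, and the squared Hellinger distance is subadditive over independent coordinates. Given the mixture labels, the law of stream $i$ therefore changes by at most $C\vartheta/\sqrt{K_i}$ in total variation when $K_i\ge1$. Since $K_i$ is binomial, $K_i\ge ct$ except with probability $Ce^{-ct}$. The variable $\psi$ is a bounded function of the arrival epochs and of the independent service and routing sequences. Hence
\begin{equation}\label{e2}
E_x\psi\le\frac1\Theta\int_0^\Theta E_x\psi^\vartheta d\vartheta+\frac{C\Theta}{\sqrt t}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: marked services do not follow the arrivals.}
Fix a service. Let $D(\delta,\vartheta)$ be its completion time when, in addition, the initial completion times are increased by $\delta$. By \eqref{mono}, $\tilde D(\vartheta)=D(0,\vartheta)-\vartheta$ is Lipschitz and nonincreasing. For $0<\delta\le\vartheta$, the inputs at $(\delta,\vartheta)$ exceed those at $(0,\vartheta-\delta)$ by at most $\delta$. Thus
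\[
D(\delta,\vartheta)-D(0,\vartheta)\le D(0,\vartheta-\delta)+\delta-D(0,\vartheta)=\tilde D(\vartheta-\delta)-\tilde D(\vartheta).
\]
So for almost every $\vartheta$, the indicator that the service is marked in network $\vartheta$ is at most $-\tilde D'(\vartheta)$.

A marked service contributes at most $2\ell/t$ to $\psi^\vartheta$. It contributes nothing unless $t/2<D(0,\vartheta)\le t+\ell$, and in that case $\tilde D(\vartheta)\in[t/4,2t]$. Integrating over $\vartheta$ and summing over the services, we obtain
\begin{align}
\int_0^\Theta\psi^\vartheta d\vartheta
&\le\frac{2\ell}t\sum_{\text{services}}\int_{t/4}^{2t}1\{\tilde D(\Theta)\le s<\tilde D(0)\}ds\nonumber\\
&=\frac{2\ell}t\int_{t/4}^{2t}\sum_j\big(N_j^\Theta(s+\Theta)-N_j(s)\big)ds.\label{e3}
\end{align}

\smallskip
\noindent\textbf{Step 3: flow balance.}
The event $\{N_j(s)\ge n\}$ is independent of $\phi_j(n)$. So \eqref{model} gives
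\[
E_xN(s)=R^{-1}\big(q+E_xA(s)-E_xQ(s)\big),
\]
and the same identity holds in network $\Theta$. Since $R^{-1}\ge0$ and $Q^\Theta\ge0$,
\[
E_x[N^\Theta(s+\Theta)-N(s)]\le R^{-1}\big(E_xQ(s)+E_x[A^\Theta(s+\Theta)-A(s)]\big).
\]
By construction, $A_i^\Theta(s+\Theta)-A_i(s)\le n_01\{a_i(n_0)>s\}$. For $s\ge t/4$, Chebyshev's inequality gives $P_x(a_i(n_0)>s)\le C/t$, because $E_xa_i(n_0)\le3t/16$. Together with \eqref{EQ}, this bounds the expectation of \eqref{e3} by $C\ell/\ep$. From \eqref{e1} and \eqref{e2}, we conclude that
\[
P_x(\cS_t)\le C\Big(\frac1\ell+\frac\ell{\ep\Theta}+\frac\Theta{\sqrt t}\Big)=3CT^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{relax} and Corollary \ref{tails}}

Since $\Psi_T(v')\le\{1+(v'/v)^3\}\Psi_T(v)$, every random variable $U\ge1$ satisfies
\begin{equation}\label{psi}
EU^3\le Cv^3\quad\Longrightarrow\quad E\Psi_T(U)\le C\Psi_T(v).
\end{equation}

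\subsubsection{The number of marked services}
Let $G_T(x)$ be $\ep^2$ times the expected number of marked services completed after time $T/\ep^2$. We claim that
\begin{equation}\label{G}
G_T(x)\le C\Psi_T(V(x))/V(x).
\end{equation}
For $T\ge T_1V(x)$, Lemmas \ref{moments} and \ref{extinct} and the Cauchy--Schwarz inequality give
\begin{equation}\label{contr}
E_x\big[V(X(T/\ep^2));\cS_{T/\ep^2}\big]\le CT^{-1/12}.
\end{equation}
Choose $T_0\ge T_1$ so that the right-hand side is at most $1/2$ for $T\ge T_0$. Divide time into epochs, where an epoch starting in state $y$ lasts $T_0V(y)/\ep^2$. Let $G^{(n)}(x)$ be $\ep^2$ times the expected number of marked services completed in the first $n$ epochs. With $t=T_0V(x)/\ep^2$, Lemmas \ref{clock} and \ref{restart} give
\[
G^{(n+1)}(x)\le C_1V(x)+E_x[G^{(n)}(X(t));\cS_t].
\]
By \eqref{contr} and induction, $G^{(n)}\le2C_1V$, and hence $G_0\le2C_1V$. This proves \eqref{G} for $T<T_1V(x)$. For larger $T$, Lemma \ref{restart} and \eqref{contr} give $G_T(x)\le CT^{-1/12}$, which again implies \eqref{G}.

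\subsubsection{Comparison with empty queues}
Let $x=(q,u,r)$. For $s\ge0$, subtract $s$ from the initial completion times and keep the external arrivals. This is the network started at time $-s$ from $(q,u+s\one,r)$. We indicate it by the superscript $(s)$ and write $x_s$ for its state at time $0$. Its counts $N_j^{(s)}$ include the services completed before time $0$.

Let $s_0$ be the time needed to empty the network from $x$ without external arrivals, and let $\mathcal W$ be the total work done meanwhile. Then $s_0\le\mathcal W$. The number of visits of a customer has a geometric tail, so Minkowski's inequality gives $E\mathcal W^3\le C(|q|+|r|)^3$. Put $U=V(x)+\ep\mathcal W$. Then
\begin{equation}\label{U}
V(x_s)\le U,\qquad\ep s_0\le U,\qquad EU^3\le CV(x)^3.
\end{equation}
For $s\ge s_0$, the path after time $0$ does not depend on $s$, and we give it the superscript $(\infty)$. By the Markov property on $\{s_0\le s\}$, letting $s\to\infty$, this path has the law $P_{(0,u,0)}$.

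By \eqref{mono}, $N^{(\infty)}\ge N^{(0)}$, and \eqref{model} shows that $|Q^{(0)}-Q^{(\infty)}|\le2|N^{(\infty)}-N^{(0)}|$. Each completion time $D^{(s)}$ is Lipschitz and nonincreasing in $s$. So, with $t=T/\ep^2$,
\[
\int_t^\infty|N^{(\infty)}(t')-N^{(0)}(t')|\,dt'
=\int_0^{s_0}\sum_{\text{services}}\big(-\partial_sD^{(s)}\big)1\{D^{(s)}>t\}\,ds.
\]
By Lemma \ref{restart}, applied at time $0$, the sum is at most the number of marked services completed after $t$ in the network restarted from $x_s$. Fubini's theorem, the Markov property, \eqref{G}, \eqref{U} and \eqref{psi} now give
\begin{equation}\label{empty}
E\int_T^\infty|Z^{(0)}-Z^{(\infty)}|\,dt\le2\ep E\int_0^{s_0}G_T(x_s)ds\le CE\Psi_T(U)\le C\Psi_T(V(x)).
\end{equation}
If two states $x,x'$ have the same component $u$, we couple both processes to one copy of $Z^{(\infty)}$. This gives
\begin{equation}\label{pair}
E\int_T^\infty|Z(t)-Z'(t)|\,dt\le C\Psi_T(v),\qquad v=V(x)+V(x').
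\end{equation}

\subsubsection{Coupling of the external streams}
We extend \eqref{pair} to arbitrary $x,x'$. The residual time of a renewal process with a spread-out law of finite mean converges in total variation \cite[Section VII.1]{Asm03}. Hence there is a constant $t_0\ge1$ with the following property. The two networks can be coupled for a time $|u|+|u'|+t_0$ so that their residual interarrival times agree at the end with probability at least $1/2$. Repeat such attempts, each from the current pair of states, until the first success, at time $\tau$. From then on, use the coupling already constructed.

Let $U_n$ be the sum of three quantities in the $n$-th attempt: its length, the number of external arrivals in both networks, and the final residual times of the durations begun during it. Put $U_n=0$ if there is no $n$-th attempt. Lemma \ref{clock} gives $EU_1^3\le C(v/\ep)^3$. For $n\ge2$, the length of attempt $n$ is $t_0$ plus residual times of durations begun in attempt $n-1$. That attempt takes place with probability at most $2^{2-n}$, so Lemma \ref{clock} gives $EU_n^3\le C2^{-n}$. By Minkowski's inequality, $U=v+\ep\sum_nU_n$ satisfies $EU^3\le Cv^3$.

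We have $\ep^2\tau\le U$ and $V(X(\tau))+V(X'(\tau))\le U$. Also $|Z-Z'|\le U$ on $[0,\ep^2\tau]$. The part of the integral in \eqref{pair} before $\ep^2\tau$ is thus at most $U^21\{U>T\}\le\Psi_T(U)$. The conditional expectation of the remaining part is at most $C\Psi_{(T-U)_+}(U)$. This is at most $C\Psi_T(U)$, as one sees by considering $U\le T/2$ and $U>T/2$ separately. Now \eqref{psi} proves \eqref{pair} in general.

These couplings can be chosen measurably in $(x,x')$. Taking $x'$ with law $\pi$, and using Lemma \ref{moments} and \eqref{psi}, we obtain \eqref{relaxeq}.

The first bound in \eqref{tailseq} follows because $f$ is $1$-Lipschitz. For the second, note that $|f(\ep q)-m_\mu|\le CV(x)$. Therefore
\[
\int_T^\infty|c_\mu(t)|dt\le C\pi\big(V\Psi_T(V)\big)\le C\omega(T),\qquad\omega(T):=E[\Xi\Psi_T(\Xi)].
\]
Since $E\Xi^3<\infty$, the function $\omega$ is bounded and tends to zero by dominated convergence.\qed

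\subsection{Proof of Theorem \ref{exchange}}

\subsubsection{Convergence on bounded intervals}
This step is the argument of \cite{Rei84,CheMan91}. We include it because \eqref{ht} allows intermediate speeds of saturation. Let the initial states be possibly random, with $V$ tight and $\ep(|u|+|r|)\cip0$.

By Lemma \ref{moments}, $\ep^2Q(t/\ep^2)\cip0$. Then \eqref{model}, Lemma \ref{clock} and the law of large numbers give $\ep^2A(t/\ep^2)\cip\alpha t$ and $\ep^2N(t/\ep^2)\cip\lambda t$. By monotonicity, these limits are locally uniform. The residual terms in \eqref{mart} are negligible, since the largest of $O(\ep^{-2})$ square integrable i.i.d.\ variables is $o_p(1/\ep)$. Donsker's theorem and a random time change yield
\[
\xi^\ep:=\ep\xi(\cdot/\ep^2)\Rightarrow W,
\]
asymptotically independently of the initial state.

By \eqref{sk}, $Q_\cN$ is the $R_{\cN\cN}$-reflection of $\chi(t)-R_{\cN\cN}(\mu-\lambda)_\cN t$, where
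\[
\chi(t)=q_\cN+\xi_\cN(t)+R_{\cN\cB}\big(Y_\cB(t)-(\mu-\lambda)_\cB t\big).
\]
Since $R_{\cN\cB}\le0$, the increments of $\chi$ exceed those of $\xi_\cN$ by at most $C\ep$ per unit time. Apply Lemma \ref{det} with $\eta_0=\min_{i\in\cN}(\mu_i-\lambda_i)$. With $K=c\eta_0/\ep-C\to\infty$, we get
\begin{equation}\label{collapse}
|Z_\cN(t)|\le C\max\Big\{\ep|q_\cN|+|\xi^\ep(t)|-Kt,\ \sup_{s\le t}\big[|\xi^\ep(t)-\xi^\ep(s)|-K(t-s)\big]\Big\}.
\end{equation}
Hence $Z_\cN(1)\cip0$. If $\ep q_\cN\cip0$, then $Z_\cN\cip0$ locally uniformly.

Multiplying \eqref{sk} by $\Lambda$ shows that $Z_\cB$ is the $\hat R$-reflection of
\[
\ep\Lambda q+\Lambda\xi^\ep(t)+R_{\cB\cN}R_{\cN\cN}^{-1}Z_\cN(t)-\ep^{-1}\hat R(\mu-\lambda)_\cB t.
\]
By Theorem \ref{refl}, $Z\Rightarrow Z^\star$ whenever, in addition, $\ep q_\cN\cip0$ and $\ep q_\cB\Rightarrow Z^\star_\cB(0)$.

\subsubsection{Bias part}
Take initial states as in the theorem. By the preceding step and Lemma \ref{moments}, $E_xf(Z(t))\to E_zf(Z^\star(t))$, boundedly in $t$. The sequence $m_\mu$ is bounded; let $m$ be a limit point. Fatou's lemma and \eqref{tailseq} give
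\[
\int_T^\infty|E_zf(Z^\star(t))-m|\,dt\le C\Psi_T(1+|z|).
\]
So $m$ is the limit of $T^{-1}\int_0^TE_zf(Z^\star(t))dt$ for every $z$, and the whole sequence $m_\mu$ converges to $m$. Taking $f$ bounded and integrating over $z$, we also see that $Z^\star$ has at most one invariant law. Dominated convergence on $[0,T]$ and the two tail bounds then give
\[
h_\mu(x)\to\int_0^\infty\big(E_zf(Z^\star(t))-m\big)dt.
\]

\subsubsection{Variance part}
Under $\pi_\mu$, the variable $V$ is tight by Lemma \ref{moments}. The unscaled residual times are tight, as one sees by letting $t\to\infty$ in \eqref{res}. Moreover $\ep q_\cN\cip0$ by stationarity and \eqref{collapse}. So every subsequence of the stationary processes $Z$ has a further subsequence converging to a stationary version of $Z^\star$. An invariant law of $Z^\star$ therefore exists. It is unique, so the whole sequence converges.

Third moments are bounded by Lemma \ref{moments}. Hence $m=m_\star$, and $c_\mu(t)\to c_\star(t)$ boundedly in $t$. By \eqref{tailseq} and Fatou's lemma, the integrals of $|c_\mu|$ and $|c_\star|$ over $[T,\infty)$ are at most $C\omega(T)$. Consequently $\limsup|\sigma_\mu^2-\sigma_\star^2|\le C\omega(T)$ for every $T$. Letting $T\to\infty$ completes the proof.\qed

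\subsection{Proof of Theorem \ref{boot}}

Passing to subsequences, we may assume that $\sigma_\mu\to\sigma>0$. For a block length $b$, put
\[
S_i=\int_{(i-1)b}^{ib}(f(Z(t))-m_\mu)dt.
\]
Let $S_i^\circ$ be the corresponding integrals of the stationary copy in Theorem \ref{relax}. Then $\sum_i|S_i-S_i^\circ|=o_p(\sqrt T)$, and hence also $\sum_i(S_i-S_i^\circ)^2=o_p(T)$. It is thus enough to prove the limits in probability and in law below for a stationary network. In that case, \eqref{tailseq} gives
\begin{equation}\label{varb}
\big|b^{-1}ES_1^2-\sigma_\mu^2\big|\le2\int_0^\infty\min\{1,t/b\}|c_\mu(t)|dt\le\frac Cb\int_0^b\omega(s)ds.
\end{equation}

\subsubsection{Squares of block sums}
Suppose that $b\ge1$, that $k\to\infty$, and that $S_1^2/b$ is uniformly integrable along the sequence. We show that
\begin{equation}\label{lln}
\frac1{kb}E\Big|\sum_{i\le k}(S_i^2-ES_i^2)\Big|\to0,\qquad\frac1{kb}E\max_{i\le k}S_i^2\to0.
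\end{equation}
The second limit is a direct consequence of uniform integrability. For the first, we may replace $S_i^2/b$ by $\varphi_i=\min\{S_i^2/b,L^2\}$ with $L$ fixed. The variable $\varphi_i$ is a $2L$-Lipschitz function of $S_i$. The Markov property at the end of the first block and Theorem \ref{relax} give
\[
\sum_{i\ge2}|\Cov(\varphi_1,\varphi_i)|\le CL^3\pi(V^2)\le CL^3.
\]
So the average of $\varphi_1,\dots,\varphi_k$ has variance $O(1/k)$, which proves \eqref{lln}.

\subsubsection{Central limit theorem}
We use a martingale approximation on blocks, as in \cite{PelUte05}. In this step $b$ is an auxiliary length and $k=\lfloor T/b\rfloor$. For fixed $b$, the third moment of $S_1$ is bounded, so \eqref{lln} holds. By a diagonal argument, it also holds for some choice of $b\to\infty$ with $k\to\infty$. Fix such a choice.

Let $h^b(x)=E_xS_1$ be the truncated solution of the Poisson equation, and write $X_i=X(ib/\ep^2)$. Then $\Delta_i=S_i-h^b(X_{i-1})$ is a martingale difference sequence. By Lemma \ref{moments} and \eqref{tailseq},
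\[
|h^b|\le C\min\{bV,V^2\},\qquad\sum_{i\ge0}|E_xh^b(X_i)|\le CV(x)^2.
\]
For every $n\ge1$, it follows that
\[
E\Big(\sum_{i<n}h^b(X_i)\Big)^2\le Cn\,\pi(|h^b|V^2)\le Cnb\,\pi\big(V^3\min\{1,V/b\}\big)\le Cnb\,\omega(b).
\]
With $n=1$, this shows that $(kb)^{-1}E\sum_{i\le k}(S_i-\Delta_i)^2\to0$. So \eqref{varb} and \eqref{lln} imply
\[
\frac1{kb}\sum_{i\le k}\Delta_i^2\cip\sigma^2,\qquad\frac1{kb}E\max_{i\le k}\Delta_i^2\to0.
\]
These are the conditions of the martingale central limit theorem \cite{McL74}, and hence $(kb)^{-1/2}\sum_{i\le k}\Delta_i\Rightarrow N(0,\sigma^2)$. The bound with $n=k$ allows us to replace $\Delta_i$ by $S_i$. The integral over $[kb,T]$ has second moment at most $Cb=o(T)$. This proves \eqref{clt}.

\subsubsection{Bootstrap consistency}
Now let $b$ and $k$ be as in the theorem. Applying \eqref{clt} with horizon $b$, we get $S_1/\sqrt b\Rightarrow N(0,\sigma^2)$. The second moments converge by \eqref{varb}. So $S_1^2/b$ is uniformly integrable, and \eqref{lln} holds.

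Put $\bar S=k^{-1}\sum_iS_i$. By \eqref{clt}, $k\bar S^2/T=O_p(1/k)$. Therefore
\[
\hat\sigma^2=\frac1T\sum_{i\le k}(S_i-\bar S)^2\cip\sigma^2,\qquad\frac1T\max_{i\le k}(S_i-\bar S)^2\cip0.
\]
Since $\sqrt T(\hat m^B-\hat m)=T^{-1/2}\sum_iw_i(S_i-\bar S)$, these two limits verify the Lindeberg condition given the trajectory. The conditional law of $\sqrt T(\hat m^B-\hat m)$ thus converges in probability to $N(0,\sigma^2)$. The limit has a continuous distribution function, so this and \eqref{clt} give \eqref{booteq}.\qed

\end{document}
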